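\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\nor#1#2{{\bf N}_{#1}(#2)}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}

\begin{document}

\title[Szep's conjecture over infinite fields]{Szep's conjecture for simple algebraic groups over infinite fields}
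\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-abelian finite simple group is never the product of the centralizers of two non-identity elements; this was Szep's conjecture. We show that this statement fails for simple linear groups, and so does the statement of the Arad--Herzog conjecture. There are counterexamples among the orthogonal groups of dimension $7$ over $\mathbb{Q}$ and over $\mathbb{Q}_5$. For every absolutely simple algebraic group over every infinite field, we determine all factorizations of the group of rational points into two centralizers or two normalizers of cyclic subgroups, and all pairs of conjugacy classes whose product is a class. A simple group of Lie type over an infinite field $K$ with such a factorization exists if and only if $K$ has characteristic different from $2$ and carries an anisotropic quadratic form of even dimension and determinant $-1$.
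\end{abstract}
\maketitle

\section{introduction}\label{intro}

For an element $x$ of a group $G$, let $\cent Gx$ be its \emph{\textbf{centralizer}}, let $\nor G{\langle x\rangle}$ be the \emph{\textbf{normalizer}} of $\langle x\rangle$ and let $x^G$ be its conjugacy class. Szep conjectured that a non-abelian finite simple group $G$ is never of the form $\cent Gx\cent Gy$ with $x,y\neq1$, and Fisman and Arad~\cite{FA} proved this using the Classification of the Finite Simple Groups. The conjecture of Arad and Herzog~\cite{AH} makes the stronger assertion that $x^Gy^G$ is never a conjugacy class.

Both statements make sense for infinite simple groups, and several results support them for groups of Lie type. Guralnick, Malle and Tiep~\cite{GMT} proved both for simple algebraic groups over algebraically closed fields. Guralnick and Malle~\cite[Section~8]{GM} deduced them for compact Lie groups and for anisotropic forms without unipotent elements. Kishnani, Kundu and Mishra~\cite{KKM} obtained them for $\mathrm{PSL}_2(K)$ over certain fields $K$. In another direction, Gill, Giudici and Spiga~\cite{GGS} classified the factorizations $G=\nor G{\langle x\rangle}\nor G{\langle y\rangle}$ of the finite almost simple groups with socle other than $\mathrm{P}\Omega_n^+(q)$. They found several families of products of two centralizers, in each of which one of the two elements lies outside the socle.

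We solve the problem for groups of rational points over all infinite fields. It turns out that both elements can then lie in the simple group.

Let $K$ be an infinite field and let $\bG$ be an absolutely simple algebraic group of adjoint type over $K$. Let $L$ be the subgroup of $\bG(K)$ generated by the $K$-points of the unipotent radicals of the parabolic $K$-subgroups of $\bG$. If $\bG$ is anisotropic, then $L=1$. Otherwise $L$ is Zariski dense, and it is simple by a theorem of Tits~\cite{T1}; we then call $L$ a \emph{\textbf{simple group of Lie type}} over $K$. Our main result is as follows.

\begin{theorem}\label{main}
Let $G$ be a Zariski dense subgroup of $\bG(K)$ containing $L$ and let $x,y\in G\setminus\{1\}$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m1} $G=\cent Gx\cent Gy$.
\item\label{m2} $G=\nor G{\langle x\rangle}\nor G{\langle y\rangle}$.
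\item\label{m3} $x^Gy^G$ is a conjugacy class of $G$.
\item\label{m4} Up to interchanging $x$ and $y$, the triple $(\bG,x,y)$ is in Table~$\ref{table1}$.
\end{enumerate}
\end{theorem}

\begin{table}[!ht]
\small
\begin{tabular}{|c|c|p{3.2cm}|p{2.4cm}|p{2.8cm}|}\hline
Line&$\bG$&element $x$&element $y$&Remarks\\\hline
1&$\PGSp(V)$&image of $\tilde x$, where $\tilde x^2=\mu$ and $(\tilde xv,v)=0$ for all $v\in V$&transvection&$\mu\in K$ is not a square\\\hline
2&$\SO(V)$&$-r_e$&$[V,y]$ is totally singular of dimension $2m$&$e^\perp$ has no totally singular subspace of dimension $2m$\\\hline
\end{tabular}
\medskip
\caption{The triples of Theorem~\ref{main}; the notation is explained in Section~\ref{notationtable}.}\label{table1}
\end{table}

Over a finite field, Lines~1 and~2 become Lines~10 and~14 of~\cite[Table~1]{GGS}, and there $x\notin L$. Over an infinite field, the element $x$ of Line~2 can have trivial spinor norm.

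\begin{corollary}\label{cor1}
Let $L$ be a simple group of Lie type over $K$ and let $x,y\in L\setminus\{1\}$. Then $L=\cent Lx\cent Ly$ if and only if $K$ has characteristic different from $2$ and, up to interchanging $x$ and $y$, the following hold for some $m\geqslant1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $L=\Omega(V)$ and $V=H^{2m-1}\perp W_0\perp\langle e\rangle$, where $H$ is a hyperbolic plane and $W_0$ is anisotropic, has even dimension and determinant $-1$, and represents $-Q(e)$;
\item\label{cb} $x=-r_e$, and $[V,y]$ is totally singular of dimension $2m$.
\end{enumerate}
For every $V$ as in~\ref{ca}, the group $\Omega(V)$ contains elements $x,y$ as in~\ref{cb}.
\end{corollary}

We say that \emph{\textbf{Szep's conjecture holds over $K$}} if no simple group of Lie type over $K$ is a product of two centralizers of non-identity elements. By Theorem~\ref{main}, this is equivalent to the statement of Arad and Herzog for the same groups.

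\begin{corollary}\label{cor2}
Szep's conjecture fails over an infinite field $K$ if and only if $K$ has characteristic different from $2$ and carries an anisotropic quadratic form of even dimension and determinant $-1$. In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item it holds over $\mathbb{R}$, over $\mathbb{C}$ and over every infinite field of characteristic $2$;
\item it fails over a non-archimedean local field of characteristic different from $2$ exactly when $-1$ is a square; thus it fails over $\mathbb{Q}_p$ exactly when $p\equiv1\pmod4$;
\item it fails over every global field of characteristic different from $2$.
\end{enumerate}
\end{corollary}

Our main tool is the classification in~\cite{GMT} of the pairs of classes of a simple algebraic group whose product is a finite union of classes. As in~\cite[Section~8]{GM}, Zariski density reduces the problem to these pairs. Over an algebraically closed field, each of them fails to give a factorization because $x$ commutes with a conjugate of $y$. We decide, for every $K$-form and in every characteristic, whether such a conjugate exists over $K$. When it does not, we show that there is a factorization. The transitivity arguments for this last step are modelled on the finite factorizations with factors $N_1^-$ and $P_m$, and with factors $\Sp_{n}(q^2)$ and $P_1$, in~\cite{LPS}.

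We prove nothing new about finite groups: neither the Arad--Herzog conjecture itself nor the finite case excluded from~\cite{GGS} is addressed. Graph and field automorphisms are not considered, and we do not classify the counterexamples among arbitrary simple linear groups.

\subsection{Notation}\label{notation}
Let $p\geqslant0$ be the characteristic of $K$ and let $k$ be an algebraic closure of $K$. We identify algebraic groups with their groups of $k$-points. We write $\cC$ and $\cD$ for the conjugacy classes of $x$ and $y$ in $\bG$.

We use two standard facts on isotropic groups, for which see~\cite[Section~4]{BT1} and~\cite[Section~6]{BT2}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $L$ acts transitively on the minimal parabolic $K$-subgroups of $\bG$, and hence on the parabolic $K$-subgroups of any given type.
\item\label{F2} Every element of $L$ lifts to a $K$-point of the simply connected cover of $\bG$.
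\end{enumerate}

\subsection{Notation for Table~\ref{table1}}\label{notationtable}
In Line~1, $V$ is a symplectic space over $K$ with form $(\,,\,)$, the element $\tilde x$ is a similitude, and $y$ is the image of a transvection $T_{v,c}\colon w\mapsto w+c(w,v)v$, with $0\neq v\in V$ and $c\in K^*$. Here $L=\PSp(V)$.

In Line~2, $V$ has odd dimension at least $5$ and carries a non-degenerate quadratic form $Q$, with polar form $(\,,\,)$. The radical of $(\,,\,)$ is zero if $p\ne2$ and is a non-singular line if $p=2$. The vector $e\in V$ is non-singular and lies outside the radical, and
$$r_e(v)=v-\frac{(v,e)}{Q(e)}e.$$
We write $[V,y]=(y-1)V$. If $p\ne2$ and $V$ is isotropic, then $L$ is the simple group $\Omega(V)$, the kernel of the spinor norm on $\SO(V)$; see~\cite[Chapter~II]{D}. For $p\neq2$, the \emph{\textbf{determinant}} of a quadratic space is the product of the values of $Q$ on an orthogonal basis, taken modulo squares.

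Groups of type $C_2$ are regarded as groups of type $B_2$, so Line~1 is needed only when $\dim V\geqslant6$.

\subsection{Structure of the paper}
Section~\ref{sec:example} establishes the factorizations in Line~2 and gives an explicit counterexample. Section~\ref{sec:prelim} contains the reduction to four types of group. The exceptional types are treated in Section~\ref{sec:exc}, the symplectic groups in Section~\ref{sec:sp} and the orthogonal groups in Section~\ref{sec:o}, where we also prove the corollaries.

\section{A factorization of a simple orthogonal group}\label{sec:example}

Let $V$ be a quadratic space as in Section~\ref{notationtable}. Given a non-zero singular vector $u$ and $w\in u^\perp$, the Eichler transformation
$$E_{u,w}\colon v\mapsto v+(v,u)w-(v,w)u-Q(w)(v,u)u$$
lies in the unipotent radical of the stabilizer of $\langle u\rangle$, and so lies in $L$.

Suppose that $y=1+N\in\SO(V)$ and that $U:=[V,y]$ is totally singular. Expanding $Q(v+Nv)=Q(v)$ gives $(Nv,v)=0$, and hence $(Nv,w)=-(v,Nw)$, for all $v,w\in V$. As $U$ meets the radical trivially, it follows that
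\begin{equation}\label{kernel}
\ker N=U^\perp .
\end{equation}
Thus $N^2=0$, and $(Nv,w)$ defines a non-degenerate alternating form on $V/U^\perp\cong U^*$. In particular, $\dim U$ is even.

\begin{proposition}\label{prop:line2}
If $(\bG,x,y)$ is in Line~$2$ of Table~$\ref{table1}$, then $G=\cent Gx\cent Gy$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the orbit of $e$ under $\SO(V)$. It suffices to show that $\cent Ly$ is transitive on $\Delta$, because then it is transitive on $x^G$. If some $e'\in\Delta$ were in $U^\perp$, then $e'^\perp$ would contain the totally singular $2m$-space $U$, contrary to the hypothesis on $e$. Hence
\begin{equation}\label{avoid}
\Delta\cap U^\perp=\emptyset .
\end{equation}

Write $V=(U\oplus U')\perp V_0$, with $U'$ totally singular and dual to $U$. Let $\SL(U)$ act contragrediently on $U'$ and trivially on $V_0$. This group is generated by Eichler transformations, so it lies in $L$. Its subgroup $\Sp(U)$ preserving the above alternating form centralizes $y$ and is transitive on the non-zero vectors of $V/U^\perp$. By~\eqref{avoid}, it remains to consider $e',e''\in\Delta$ with $w:=e''-e'\in U^\perp$.

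Choose $u\in U$ with $(e',u)=1$. Since $Q(e'')=Q(e')$, we have $(e',w)+Q(w)=0$, and therefore
$$E_{u,w}(e')=e'+w-\bigl((e',w)+Q(w)\bigr)u=e''.$$
Moreover, $E_{u,w}$ acts trivially on $U$ and on $V/U^\perp$. By~\eqref{kernel}, it commutes with $N$ and hence with $y$.
\end{proof}

\subsection{An explicit counterexample}
Let $K$ be $\mathbb{Q}$ or $\mathbb{Q}_5$, and let $V$ have basis $b_1,\ldots,b_7$ and quadratic form
$$Q=t_1t_2+t_3^2-t_4^2-2t_5^2-5t_6^2-10t_7^2 .$$
Put
$$x=-r_{b_4}=\mathrm{diag}(-1,-1,-1,1,-1,-1,-1),\qquad y=E_{b_1,b_3+b_4}.$$
Then $[V,y]=\langle b_1,b_3+b_4\rangle$ is a totally singular plane. The space $b_4^\perp$ is the sum of a hyperbolic plane and a space with form $(t_3^2-2t_5^2)-5(t_6^2+2t_7^2)$. This form is anisotropic, because neither $2$ nor $-2$ is a square modulo $5$. So $b_4^\perp$ contains no totally singular plane.

The spinor norm of $x$ is the determinant of $b_4^\perp$, which is $100$. Hence $x$ and $y$ both lie in the simple group $L=\Omega(V)$, and Proposition~\ref{prop:line2} gives $L=\cent Lx\cent Ly$.

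\section{Preliminary remarks}\label{sec:prelim}

Condition~\ref{m1} of Theorem~\ref{main} says that $G$ is transitive on $x^G\times y^G$. So it implies~\ref{m3}, and it clearly implies~\ref{m2}. For the converse we need the following result.

\begin{theorem}[{\cite[Theorem~1.1]{GMT}}]\label{thm:gmt}
Suppose that $\cC\cD$ is a finite union of conjugacy classes of $\bG$. Then, up to interchanging $x$ and $y$, one of the following holds over $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{g2} $\bG$ has type $G_2$ and $y$ is a long root element. If $p\neq3$, then $x$ has order $3$ and centralizer $\SL_3$; if $p=3$, then $x$ is a short root element.
\item\label{f4} $\bG$ has type $F_4$ and $y$ is a long root element. If $p\neq2$, then $x$ is an involution with centralizer of type $B_4$; if $p=2$, then $x$ is a short root element.
\item\label{cn} $\bG$ has type $C_n$ with $n\geqslant3$, $y$ is the image of a transvection, and $x$ is the image of an involution $z\in\Sp_{2n}$ such that $(zv,v)=0$ for all $v$.
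\item\label{bn} $\bG=\SO(V)$ has type $B_n$ with $n\geqslant2$, $x=-r_e$ for some $e$, and $[V,y]$ is totally singular.
\end{enumerate}
\end{theorem}

We have rephrased the statement slightly. When $p\neq2$, the condition $(zv,v)=0$ in~\ref{cn} holds for every involution, and the condition on $y$ in~\ref{bn} is equivalent to $(y-1)^2=0$. When $p=2$, type $B_n$ is obtained in~\cite{GMT} from type $C_n$ through the bijective isogeny $\SO_{2n+1}\to\Sp_{2n}$. Under this isogeny, the transvections correspond to the elements $r_e$. The involutions with $(zv,v)=0$ correspond to the elements $y\neq1$ with $[V,y]$ totally singular, because $Q(yv+v)=(yv,v)$.

\begin{lemma}\label{lem:notdense}
Let $x$ and $y$ be as in Theorem~$\ref{thm:gmt}$. If they commute, then $\cC\cD$ is not contained in the closure of the class of $xy$.
\end{lemma}
\begin{proof}
Let $\ell\in\{2,3\}$ be the order of $x$, so that $(xy)^\ell=y^\ell$. We define a closed normal subset $Z$ of $\bG$ containing $y^\ell$. If $\ell=p$, let $Z=\{1\}$. If $\ell\ne p$, let $Z=\{g\mid g+g^{-1}=2\}$ in case~\ref{bn}, and let $Z$ consist of $1$ and the long root elements in the other cases. It suffices to find $g\in\cC\cD$ with $g^\ell\notin Z$.

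If $\ell=p=2$, take the product of two non-commuting involutions from $\cC$ and $\cD$. If $\ell=p=3$, then $\cC\cD$ contains a regular unipotent element of $G_2$, which has order $9$; see~\cite[Example~6.1]{GMT}. From now on, $\ell\neq p$.

In case~\ref{g2}, $\cC\cD$ contains an element whose unipotent part is regular in $\SL_3$, by~\cite[Example~6.2]{GMT}. In case~\ref{f4}, it contains an element whose square is a short root element, by~\cite[Example~6.4]{GMT}. These elements are as required.

In case~\ref{cn}, let $v$ be a non-zero vector that is not an eigenvector of $z$. Then $(zT_{v,1})^2=T_{zv,1}T_{v,1}$ is a product of two commuting transvections with distinct centres. Its image is not in $Z$.

In case~\ref{bn}, choose $1+N\in\cD$ with $u:=Ne\neq0$ and put $N'=r_eNr_e$. As $(u,e)=0$, the reflection $r_e$ fixes $u$. Using $N^2=0$, we find that $N'N$ and $NN'=r_eN'Nr_e$ are both equal to the map $v\mapsto (v,u)u/Q(e)$. Thus $h=(x(1+N))^2=(1+N')(1+N)$ satisfies
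$$h+h^{-1}=2+N'N+NN'\neq2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that~\ref{m2} or~\ref{m3} of Theorem~$\ref{main}$ holds. Then $x$ and $y$ are as in Theorem~$\ref{thm:gmt}$, and
\begin{equation}\label{star}
\text{no $G$-conjugate of $y$ commutes with $x$.}
\end{equation}
\end{lemma}
\begin{proof}
If~\ref{m2} holds, then every pair $(x,y^g)$ with $g\in G$ is conjugate to a pair $(x',y')$, where $x'$ generates $\langle x\rangle$ and $y'$ generates $\langle y\rangle$. A cyclic group has only finitely many generators. Hence, under either hypothesis, the elements $xy^g$ with $g\in G$ lie in finitely many classes. As $G$ is dense, $\cC\cD$ lies in the union of the closures of these classes. The closure of a class is a finite union of classes, so Theorem~\ref{thm:gmt} applies.

Suppose that $x$ commutes with $y^h$ for some $h\in G$. If~\ref{m3} holds, then the argument just given shows that $\cC\cD$ lies in the closure of the class of $xy^h$, contradicting Lemma~\ref{lem:notdense}. If~\ref{m2} holds, then all the pairs $(\langle x\rangle,\langle y^g\rangle)$ with $g\in G$ are conjugate, so they all commute. By density, $x$ centralizes $\langle\cD\rangle=\bG$, which is absurd.
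\end{proof}

In the next three sections we go through the cases of Theorem~\ref{thm:gmt}, labelling $x$ and $y$ as they are labelled there.

\section{Proof of Theorem~\ref{main} for exceptional groups}\label{sec:exc}

We first show that rational root elements determine rational parabolic subgroups. This needs an argument, as $K$ may be imperfect and $p$ may be a bad prime.

\begin{lemma}\label{lem:parabolic}
Let $\bG$ have type $G_2$ or $F_4$. Let $u\in\bG(K)$ be a long root element, or a short root element if $(\bG,p)$ is $(G_2,3)$ or $(F_4,2)$. Then there is a parabolic $K$-subgroup $\bP_u$, canonically attached to $u$, whose unipotent radical contains $u$. If $u$ is long, then $\bP_u$ is the normalizer of a long root subgroup containing $u$.
\end{lemma}
\begin{proof}
Let $\fg$ be the Lie algebra of $\bG$. Put $\fm=\fg$ if $u$ is long. If $u$ is short, let $\fm$ be the ideal generated by the short root spaces; it is a $\bG$-submodule whose non-zero weights are the short roots. In both cases $\fm$ is defined over $K$, since $\bG$ splits over the separable closure of $K$ and $\fm$ is Galois invariant.

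Choose a Chevalley basis over $k$ such that $u=x_\delta(1)$, where $\delta$ is the highest root of the appropriate length. The cocharacter $\delta^\vee$ defines a grading $\fm=\fm_{-2}\oplus\cdots\oplus\fm_2$ with $\fm_{\pm2}=ke_{\pm\delta}$. We claim that the line $ke_\delta$ is defined over $K$ and depends only on $u$.

If $p\ne2$, this holds because $ke_\delta=(u-1)^2\fm$. Let $p=2$. Then $\delta=\gamma+\gamma'$ for two roots $\gamma,\gamma'$ of the same length as $\delta$, with $[e_\gamma,e_{\gamma'}]=e_\delta$ and $\delta(h_\gamma)=1$. We have
$$(u-1)e_{-\delta}=h_\delta+e_\delta,\qquad(u-1)\fm_{-1}=\fm_1,\qquad(u-1)\fm_0=\fm_2 .$$
Hence $I:=(u-1)\fm=kh_\delta+\fm_1+\fm_2$. As $h_\delta$ acts as the identity on $\fm_1$, we obtain $[I,I]=\fm_1+\fm_2$ and $[[I,I],[I,I]]=ke_\delta$. This proves the claim.

The stabilizer of $ke_\delta$ in $\bG$ is the parabolic subgroup $\bP_u$ whose roots are those $\gamma$ with $(\gamma,\delta)\geqslant0$. Its unipotent radical contains $u$, and if $\delta$ is long then it is the normalizer of the root subgroup of $\delta$.

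To prove that $\bP_u$ is defined over $K$, it suffices to show that the scheme-theoretic stabilizer of $ke_\delta$ is smooth. This amounts to showing that $[e_{-\gamma},e_\delta]\neq0$ whenever $(\gamma,\delta)>0$. For $\gamma=\delta$, the bracket is $-h_\delta\neq0$. For $\gamma\ne\delta$, it is $\pm(r+1)e_{\delta-\gamma}$, where $r$ is maximal such that $\delta+r\gamma$ is a root. Comparing lengths gives $r=0$, unless $\bG$ has type $G_2$ and both $\gamma$ and $\delta$ are short. In that case $r=1$ and $p=3$, so the bracket is again non-zero.
\end{proof}

\begin{proposition}\label{prop:exc}
In cases~\ref{g2} and~\ref{f4} of Theorem~$\ref{thm:gmt}$, condition~\eqref{star} fails.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:parabolic} provides the proper parabolic $K$-subgroup $\bP_y$. By the tables in~\cite{T2}, an isotropic group of type $G_2$ is split, and the proper parabolic $K$-subgroups of a non-split group of type $F_4$ have Levi type $B_3$. In type $F_4$, the group $\bP_y$ has Levi type $C_3$. Thus $\bG$ is split in both cases. Let $\bU_y$ be the long root subgroup normalized by $\bP_y$; the action of $\bP_y$ on $\bU_y$ is given by a character.

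Suppose first that $x$ is a short root element. By~\ref{F1}, after replacing $y$ by an $L$-conjugate we may assume that $\bP_x$ and $\bP_y$ contain a common Borel subgroup. Then $x$ is a unipotent element of $\bP_y$, so it centralizes $\bU_y$ and hence $y$.

Now let $x$ be semisimple. It is enough to find a long root element $u\in\bG(K)$ commuting with $x$. Indeed, $x$ then lies in $\bP_u$ and acts on $\bU_u$ by a scalar, which must be $1$. By~\ref{F1}, some $L$-conjugate of $y$ lies in $\bU_u$.

\smallskip\noindent\textsc{Type $G_2$.}
Here $\bG$ is the automorphism group of the split octonion algebra, whose norm form $\nu$ is hyperbolic of dimension $8$. The kernel $M$ of $x^2+x+1$ on this algebra is non-degenerate of dimension $6$, so it is isotropic. It is a free module of rank $3$ over the \'etale algebra $F=K[t]/(t^2+t+1)$, with $t$ acting as $x$.

For $v\in M$ we have $\nu(v+xv)=\nu(-x^2v)=\nu(v)$, and hence $\nu(av)=N_{F/K}(a)\nu(v)$ for all $a\in F$. Thus $\nu(v)=h(v,v)$ for an isotropic Hermitian form $h$ on $M$. The group $\cent\bG x$ is semisimple of dimension $8$, acts faithfully on $M$ and preserves $h$. So it equals $\SU(M,h)$, which is $\SL_3$ if $F$ is split. This group contains a $K$-rational transvection, and such an element is a long root element of $\bG$.

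\smallskip\noindent\textsc{Type $F_4$.}
Here $p\neq2$, and $\bG$ is the automorphism group of the split Albert algebra $J$. We use standard facts from~\cite[Chapter~IX]{J}. Over $k$, the element $x$ is the Peirce involution of a primitive idempotent $c$. Its fixed algebra is $kc\oplus J_0$, where $J_0=c\times J$ is simple of dimension $10$. This decomposition is defined over the separable closure of $K$ and is Galois invariant, so $c$ is defined over $K$. The formula $z^\sharp=q(z)c$ defines a quadratic form $q$ on $J_0$, and $\cent\bG x$ is the spin group of the restriction of $q$ to a hyperplane of $J_0$.

The pair $(c\times J,q)$ is defined in this way for every element $c$ of rank one, and it is transported by the isometries of the cubic norm of $J$. These isometries form a split group of type $E_6$. The lines spanned by elements of rank one are the $K$-points of one of its flag varieties, so they are permuted transitively by its $K$-points. Therefore $q$ is similar to the form attached to a diagonal idempotent of $J$. That form is $\alpha\beta-\nu(w)$, which is hyperbolic. Hence $\cent\bG x$ is split of type $B_4$, and it contains $K$-rational long root elements of $\bG$.
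\end{proof}

\section{Classical groups: symplectic groups}\label{sec:sp}

\begin{lemma}\label{lem:sp}
In case~\ref{cn} of Theorem~$\ref{thm:gmt}$, condition~\eqref{star} implies that $(\bG,x,y)$ is in Line~$1$ of Table~$\ref{table1}$.
\end{lemma}
\begin{proof}
We have $\bG(K)=\GSp(A,\sigma)/K^*$, for a central simple algebra $A$ of degree $2n$ with a symplectic involution $\sigma$; see~\cite[Sections~23 and~26]{KMRT}. Let $\tilde y\in A$ represent $y$. Over $k$, we have $\tilde y=\lambda(1+N)$, where $N$ has rank $1$ and $N^2=0$. Thus $(t-\lambda)^2\in K[t]$.

If $\lambda\notin K$, then $p=2$ and $K[\tilde y]$ is a quadratic field extension of $K$. As $A$ is free over this field, $N$ has rank $n$, a contradiction. So $\lambda\in K$ and $N\in A$. A central simple algebra containing an element of reduced rank $1$ is split. Hence $\bG=\PGSp(V)$ for a symplectic space $V$ over $K$, and $y$ is the image of some $T_{v,c}$.

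Let $\tilde x\in\GSp(V)$ represent $x$. Then $\tilde x=\kappa z$ for some $\kappa\in k$. So $(\tilde xw,w)=0$ for all $w$, and $\tilde x^2=\mu$, where $\mu=\kappa^2\in K$ is also the multiplier of $\tilde x$.

Suppose that $\mu$ is a square in $K$. Then $z\in\Sp(V)$, and $z$ has an eigenvector $w\in V$ with eigenvalue $\pm1$. So $z$ commutes with $T_{w,c}$, which is conjugate to $T_{v,c}$ under $\Sp(V)$. This contradicts~\eqref{star}.
\end{proof}

\begin{lemma}\label{lem:line1}
If $(\bG,x,y)$ is in Line~$1$ of Table~$\ref{table1}$, then $G=\cent Gx\cent Gy$ and $x\notin L$.
\end{lemma}
\begin{proof}
Polarizing $(\tilde xv,v)=0$ gives $(\tilde xv,w)=(v,\tilde xw)$. So $\tilde x$ has the non-square multiplier $\mu$, and $x\notin L$. The algebra $E=K[\tilde x]$ is a field, and
$$B(v,w)=(\tilde xv,w)+(v,w)\tilde x$$
is a non-degenerate alternating $E$-bilinear form on $V$. Its isometry group lies in $\Sp(V)$, centralizes $\tilde x$ and is transitive on $V\setminus\{0\}$. Hence $\cent Lx$ is transitive on $y^L$, and $L=\cent Lx\cent Ly$.

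Every element of $K^*$ is the multiplier of an $E$-linear similitude of $B$. Such a map is a similitude of $(\,,\,)$ with the same multiplier, and it commutes with $\tilde x$. As the multiplier identifies $\bG(K)/L$ with $K^*/K^{*2}$, we obtain $G=\cent GxL=\cent Gx\cent Ly$.
\end{proof}

\section{Classical groups: odd dimensional orthogonal groups}\label{sec:o}

\begin{lemma}\label{lem:o}
In case~\ref{bn} of Theorem~$\ref{thm:gmt}$, condition~\eqref{star} implies that $(\bG,x,y)$ is in Line~$2$ of Table~$\ref{table1}$.
\end{lemma}
\begin{proof}
Every adjoint $K$-group of type $B_n$ is $\SO(V)$ for a quadratic space $V$ over $K$; see~\cite[Section~26]{KMRT}. The line spanned by $e$ is the image of $x+1$, so we may take $e\in V$. The subspace $U=[V,y]$ is totally singular, of even dimension $2m>0$.

Suppose that $e^\perp$ contains a totally singular subspace $U_1$ of dimension $2m$. By~\ref{F1}, applied to the stabilizers of $U$ and $U_1$, there is an $L$-conjugate $y_1$ of $y$ with $[V,y_1]=U_1$. By~\eqref{kernel}, $y_1$ fixes $e$. Hence $y_1$ commutes with $x$, contradicting~\eqref{star}.
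\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
We observed in Section~\ref{sec:prelim} that~\ref{m1} implies~\ref{m2} and~\ref{m3}. Each of these implies~\ref{m4}, by Lemma~\ref{lem:reduction}, Proposition~\ref{prop:exc} and Lemmas~\ref{lem:sp} and~\ref{lem:o}. Finally,~\ref{m4} implies~\ref{m1} by Proposition~\ref{prop:line2} and Lemma~\ref{lem:line1}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor1}$]
By Theorem~\ref{main} and Lemma~\ref{lem:line1}, we must determine the triples in Line~2 with $x,y\in L$.

Suppose that $p=2$, and let $v_0$ span the radical of $(\,,\,)$. The element $x=r_e$ is induced by the element $ev_0$ of the even Clifford group, so its spinor norm is $Q(e)Q(v_0)$. If $x\in L$, then this is a square by~\ref{F2}. Hence $s=e+\lambda v_0$ is singular for some $\lambda\in K$. But then $e^\perp=s^\perp$ contains a maximal totally singular subspace of $V$, which is excluded in Line~2.

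Now let $p\neq2$. In Line~2, the space $V$ has a totally singular $2m$-space and its hyperplane $e^\perp$ has none. Equivalently, $e^\perp=H^{2m-1}\perp W_0$, where $W_0$ is anisotropic and $W_0\perp\langle e\rangle$ is isotropic. The last condition says that $W_0$ represents $-Q(e)$. The dimension of $W_0$ is even.

The element $x$ is the product of the reflections in an orthogonal basis of $e^\perp$, so its spinor norm is
$$\det e^\perp=(-1)^{2m-1}\det W_0=-\det W_0 .$$
Thus $x\in\Omega(V)$ if and only if $\det W_0=-1$.

Finally, let $V$ be as in~\ref{ca}, and let $u_1,\ldots,u_{2m}$ be a basis of a totally singular subspace $U$. Then $y=E_{u_1,u_2}\cdots E_{u_{2m-1},u_{2m}}$ lies in $L$ and satisfies $[V,y]=U$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor2}$]
The first assertion follows from Corollary~\ref{cor1}: given $W_0$, choose $Q(e)$ to be the negative of a non-zero value of $W_0$. For the facts on quadratic forms used below, see~\cite[Chapter~VI]{Lam}.

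Over $\mathbb{R}$, an anisotropic form of even dimension has determinant $1$. Over $\mathbb{C}$, there is no anisotropic form of dimension greater than $1$. This gives~(a).

A binary form of determinant $-1$ is hyperbolic. Over a non-archimedean local field of characteristic different from $2$, anisotropic forms have dimension at most $4$. There is exactly one of dimension $4$, and it has determinant $1$. This gives~(b).

Let $K$ be a global field of characteristic different from $2$. Choose a finite place of odd residue characteristic such that $-1$ is a square in the residue field. Let $\pi\in K$ be a uniformizer and let $a\in K$ be a unit whose residue is a non-square. The form
$$(t_1^2-at_2^2)-\pi(t_3^2+at_4^2)$$
has determinant $-1$. It is anisotropic, because both binary forms in brackets are anisotropic over the residue field. This gives~(c).
\end{proof}

\end{document}
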